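# Disjoint data in Euclidean space: unconditional uniqueness at a single frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider waves in $\mathbb R^n$, $n\ge2$, that are emitted in an open set $S$ and recorded in an open set $R$. The two sets are arbitrary: they may be small, far apart, and buried in the unknown medium. We prove that the outgoing Green's function of $-\Delta-k^2+q$ on $S\times R$, at a single frequency $k>0$, determines the real, bounded, compactly supported potential $q$. It follows that wave data from $S$ to $R$ determine a bounded wave speed and potential that are homogeneous outside a compact set. No geometric, spectral, or controllability hypothesis is needed. For $n\ge3$, we show that uniqueness fails at $k=0$. It also fails, even with time-dependent data, when compact support is relaxed to inverse-square decay.

## 1. Introduction

We ask whether a medium filling $\mathbb R^n$, $n\ge 2$, can be identified from waves that travel from one open set to another. Let $q$ be a real, bounded, compactly supported potential and let $k>0$. For a compactly supported source $f$, let $u=Gf$ be the solution of

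$$(-\Delta-k^2+q)u=f,\qquad \partial_ru-iku=o(r^{-(n-1)/2})\quad\text{as } r\to\infty. \tag{1.1}$$

Given nonempty open sets $S,R\subset\mathbb R^n$, the *data at frequency $k$* consist of the map $f\mapsto (Gf)|_R$, $f\in C_c^\infty(S)$. We also consider the wave equation

$$(c^{-2}\partial_t^2-\Delta+q)v=s,\qquad v|_{t=0}=\partial_tv|_{t=0}=0. \tag{1.2}$$

The *wave data* consist of the map $s\mapsto v|_{(0,\infty)\times R}$, $s\in C_c^\infty((0,\infty)\times S)$.

When $S$ and $R$ lie outside a ball containing the inhomogeneity, this is the classical inverse scattering problem. Our concern is with sets that lie inside the unknown medium, as two boreholes do. The region where two candidate media differ may then surround $S$ and $R$ separately. Unique continuation can neither bring the receivers to the sources nor move either of them to infinity.

On closed manifolds this obstruction is real. Ylinen [Yli26] constructed nonisometric manifolds with the same wave data, and proved uniqueness under subcritical lower bounds for the eigenfunctions. We show that for isotropic media in open space no such hypothesis is required, and that one frequency suffices.

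### 1.1. Description of main results

We prove the following results. The precise statements are at the places indicated.

1. For every $n\ge2$, every $k>0$, and all nonempty open sets $S$ and $R$, the data at frequency $k$ determine $q$ (Theorem 3.8). In other words, the germ of the Green's function at one off-diagonal point determines the potential everywhere.

2. If $c$ is bounded above and below and equals $1$ outside a compact set, then the wave data determine both $c$ and $q$ (Corollary 3.9). The speed may be discontinuous and may trap rays in any manner. The result also covers variable densities and conformally Euclidean metrics that are known on $S\cup R$.

3. For $n\ge3$, the first statement is false at $k=0$ (Proposition 4.2). The second is false for smooth speeds with $c(p)-1=O(|p|^{-2})$ (Theorem 4.3).

The proof starts from the flux of energy to infinity. At a positive frequency, the data determine the inner product of two far-field patterns, one generated in $S$ and one generated in $R$. They do not directly determine the norm of either pattern. We obtain bounds for these norms by an induction on the order of a multipole source, passing back and forth between a point $x\in S$ and a point $y\in R$.

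These bounds allow us to continue the measured Green's function as a solution of the first equation in one variable and of the second equation in the other. If one variable lies on the half-line behind $y$, as seen from $x$, the continuation has only a point singularity. Consequently, the map that matches solutions of the two equations near $y$ acts as a differential operator far behind $y$. The same is true of its inverse, so it is multiplication by a constant. The two media therefore have the same exterior Cauchy data.

The weighted estimates require a Euclidean principal part. We do not settle the corresponding problem for general anisotropic metrics.

### 1.2. Relation to previous work

For the wave equation with disjoint boundary data, Lassas and Oksanen proved uniqueness when the two sets touch [LO10], and under exact controllability or a Hassell–Tao bound [LO14]. Lower-order terms were recovered under controllability and convexity assumptions in [KKLO19]. On closed manifolds, uniqueness was proved under a uniform eigenfunction bound in [LNOY24] and under subcritical bounds in [Yli26]. Rakesh and Sacks [RS11] treated a point source and a receiving sphere under an angular control condition.

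At a fixed frequency, Imanuvilov, Uhlmann, and Yamamoto [IUY11] proved uniqueness in planar domains for suitably arranged boundary sets. Daudé, Kamran, and Nicoleau [DKN19] gave counterexamples on warped products. Each of the positive results just listed imposes a geometric or structural condition on the medium or on the position of the two sets. With exterior measurements, uniqueness at a fixed frequency is classical [SU87, NSU88, Nov88, Buk08, BIY15], and we use it in the last step.

Several of our tools come from elsewhere.

- The flux identity (2.2) and the matching map of Section 3.5 are continuous-spectrum versions of the adjoint relation and the eigenfunction matching maps of [Yli26, Section 2.4].
- Continuation of a mixed Green's function is central to the recent solution of the Calderón problem with local data [OAI26]; see also [CFKU26, CJLT26]. There the sources and the observations share a set, and this supplies the domain from which the kernel is continued. Here that domain has to be produced by Proposition 3.3, which is the main new estimate.
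- Green's kernels with their low-order terms removed, and the associated power weights, come from the theory of unique continuation [Saw84, JK85]. These weights were applied to partial data problems in [KSU07].
- Lemma 3.7 is in the spirit of Peetre's theorem on local operators [Pee59].
- Like the examples in [DKN19, Yli26], ours reduce by separation of variables to a one-dimensional transmission problem.

### 1.3. Outline of the paper

Section 2 records what the data give directly and reduces uniqueness to a statement about exterior values of solutions. Section 3 proves that statement and the uniqueness results. Section 4 contains the counterexamples.

## 2. The disjoint data inverse problem at a fixed frequency

### 2.1. Assumptions and notation

**Assumption 2.1** (Standing assumption for Sections 2 and 3). Let $n\ge2$ and $k>0$. Let $q_1,q_2\in L^\infty(\mathbb R^n)$ be real valued and compactly supported in an open ball $B_0$. Let $S,R\subset\mathbb R^n$ be nonempty open sets.

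Put $q_0=0$ and $L_j=-\Delta-k^2+q_j$. Let $\mathcal E_j$ be the space of all $u\in H^2_{\rm loc}(\mathbb R^n)$ with $L_ju=0$. An unmarked norm or inner product is that of $L^2(\mathbb S^{n-1})$. We use the following standard facts; see [CK19, Chapters 2 and 8] and [Hör, Chapter XIV and Section 17.2].

- *Local theory.* Let $W$ be bounded. A solution of $(-\Delta+W)u=0$ on a connected open set, in any dimension, is zero if it vanishes on a nonempty open subset. Solutions belong to $C^1\cap H^2_{\rm loc}$. For $\varepsilon\le1$, they satisfy the interior estimate
$$\sup_{B(a,\varepsilon/2)}(|u|+\varepsilon|\nabla u|)\le C\varepsilon^{-n/2}\|u\|_{L^2(B(a,\varepsilon))}.$$

- *Far fields.* A solution of $L_0u=0$ outside a ball is *outgoing* if it satisfies the radiation condition in (1.1). It then has a far field $u^\infty$, defined by $u(r\theta)=r^{-(n-1)/2}e^{ikr}(u^\infty(\theta)+o(1))$. By Rellich's lemma, $u^\infty=0$ implies that $u=0$ outside the ball. A limit in $L^2_{\rm loc}$ of outgoing solutions outside a fixed ball is outgoing, and the far fields converge.

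- *Green's operators.* For $f\in L^2_{\rm comp}$, the equation $L_ju=f$ has a unique outgoing solution $G_jf$, and $G_j\colon L^2_{\rm comp}\to H^2_{\rm loc}$ is continuous. The kernel $G_j(p,p')$ is symmetric and continuous off the diagonal. It is a locally integrable fundamental solution in each variable.

- *Distorted plane waves.* The functions $e_j(\cdot,\theta)=e^{-ik\theta\cdot p}-G_j(q_je^{-ik\theta\cdot p})$ belong to $\mathcal E_j$. For a constant $\gamma_0\ne0$,
$$(G_jf)^\infty(\theta)=\gamma_0\int f(p)\,e_j(p,\theta)\,dp. \tag{2.1}$$

### 2.2. Equivalent data

**Definition 2.2.** The potentials $q_1$ and $q_2$ have *equivalent data* if $G_1f=G_2f$ on $R$ for every $f\in C_c^\infty(S)$.

The equality then extends to $f\in L^2_{\rm comp}(S)$. Since the kernels are symmetric, the roles of $S$ and $R$ can be interchanged.

**Lemma 2.3.** *Assume that $q_1$ and $q_2$ have equivalent data.*

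1. *We have $q_1=q_2$ almost everywhere on $S\cup R$.*
2. *For $f\in L^2_{\rm comp}(S)$ and $g\in L^2_{\rm comp}(R)$,*
$$\langle (G_1f)^\infty,(G_1g)^\infty\rangle=\langle (G_2f)^\infty,(G_2g)^\infty\rangle. \tag{2.2}$$
3. *For $j=1,2$ and every nonempty open set $O$, the far fields $(G_jf)^\infty$ with $f\in C_c^\infty(O)$ are dense in $L^2(\mathbb S^{n-1})$.*

*Proof.* (1) For $f\in C_c^\infty(S)$, the continuous function $G_1f$ satisfies $(q_1-q_2)G_1f=0$ almost everywhere on $R$. For each $p\in R$, some such $f$ has $G_1f(p)\ne0$. Otherwise, the fundamental solution $G_1(p,\cdot)$ would vanish on $S\setminus\{p\}$, and hence on $\mathbb R^n\setminus\{p\}$. This proves the claim on $R$. The case of $S$ is symmetric.

(2) Green's formula on large balls gives
$$2ik\,\langle (G_jf)^\infty,(G_jg)^\infty\rangle=\int (G_jf)\,\overline g\,dp-\int f\,\overline{G_jg}\,dp.$$
The right-hand side is the same for $j=1,2$.

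(3) Suppose that $\int (G_jf)^\infty a\,d\theta=0$ for all these $f$. By (2.1), the solution $\int e_j(\cdot,\theta)a(\theta)\,d\theta$ vanishes on $O$, and hence everywhere. Thus $u_0=\int e^{-ik\theta\cdot p}a(\theta)\,d\theta$ equals $G_j(q_ju_0)$. It is an outgoing element of $\mathcal E_0$, so $u_0=0$ and $a=0$. ∎

### 2.3. Reduction to exterior values

We use the following known theorem. If $B\subset\mathbb R^n$ is a ball and two bounded potentials $W_1,W_2$ give the same Dirichlet-to-Neumann map for $-\Delta+W_j$ on $B$, then $W_1=W_2$. See [SU87, NSU88] for $n\ge3$ and [Buk08, BIY15] for $n=2$.

**Lemma 2.4.** *If $\mathcal E_1$ and $\mathcal E_2$ have the same restrictions to $\mathbb R^n\setminus\overline B_0$, then $q_1=q_2$.*

*Proof.* Put $V=q_1-q_2$. Let $u\in\mathcal E_1$, and let $\tilde u\in\mathcal E_2$ agree with $u$ outside $B_0$. Then $\tilde u-u$ has compact support and $L_2(\tilde u-u)=Vu$. Hence
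$$G_2(Vu)=0\quad\text{outside }B_0. \tag{2.3}$$

Choose a larger concentric ball $B$ on which zero is not a Dirichlet eigenvalue of $L_1$ or $L_2$. Let $u\in H^1(B)$ solve $L_1u=0$. Then $u|_{B_0}$ is an $L^2$-limit of restrictions of elements of $\mathcal E_1$. Indeed, if $F\in L^2(B_0)$ annihilates $\mathcal E_1$, then $G_1F$ vanishes outside $B_0$ by (2.1) and Rellich's lemma, so
$$\int Fu=\int (L_1G_1F)\,u=0.$$

Therefore (2.3) holds for this $u$ as well. The function $u+G_2(Vu)$ is annihilated by $L_2$ in $B$ and has the same Cauchy data as $u$. The Dirichlet-to-Neumann maps thus coincide. ∎

## 3. Uniqueness

Until Section 3.6, we assume that $q_1$ and $q_2$ have equivalent data. After a dilation, $k=1$.

Fix distinct points $x\in S$ and $y\in R$. Choose $0<\delta<\min(1,|x-y|)$ with $\overline B(x,\delta)\subset S$ and $\overline B(y,\delta)\subset R$. Choose $\rho\ge2$ with $\overline B_0\subset B(x,\rho)\cap B(y,\rho)$. Constants may depend on these choices and on the potentials. They do not depend on the integer parameters $j,\ell,m,h,d$ unless a subscript says so.

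In Sections 3.1 and 3.2, we work around one center $z\in\{x,y\}$. We write $p=z+r\theta$ and $B=B(z,\rho)$.

### 3.1. Truncated Green's operators

Let $H_j$ be the space of spherical harmonics of degree $j$, and put $H_j^z=e^{-i\theta\cdot z}H_j$. Let $\Pi_j=\Pi^z_j$ be the orthogonal projector onto $H^z_j$. The symbols $\Pi_{<m}$, $\Pi_{\le m}$, and $\Pi_{\ge m}$ denote the corresponding sums.

Set $\nu_j=j+(n-2)/2$ and $\kappa_j=2^{\nu_j}\Gamma(\nu_j+1)$. Then
$$\kappa_{j+1}=(2j+n)\kappa_j,\qquad \kappa_{j+h}\ge (j+1)\,h!\,\kappa_j\quad(h\ge1). \tag{3.1}$$

The radial functions $\varphi_j=r^{1-n/2}J_{\nu_j}(r)$ and $\psi_j=r^{1-n/2}H^{(1)}_{\nu_j}(r)$ satisfy
$$|\varphi_j(r)|\le \frac{r^j}{\kappa_j},\qquad |\psi_j(r)|\le \frac{C\kappa_j}{1+j}\,r^{1-n-j},\qquad 0<r\le\rho. \tag{3.2}$$
The first bound is in [Wat44, §3.31]. For the second, Hankel's integral [Wat44, §7.2] and the inequality $t(t+2r)\le(t+r)^2$ give, for $\nu\ge1/2$,
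$$|H^{(1)}_\nu(r)|\le\Big(\frac2{\pi r}\Big)^{1/2}\frac{(2r)^{1/2-\nu}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-t}(t+r)^{2\nu-1}dt\le\frac{e^r}{\pi}\Gamma(\nu)\Big(\frac2r\Big)^\nu.$$
We have given up one power of $r$ in (3.2) in order to include $\nu=0$.

For $Y\in H_j^z$, let $\Psi Y$ be the outgoing solution of $L_0u=0$ on $\mathbb R^n\setminus\{z\}$ with far field $Y$. It equals $\psi_j(r)e^{i\theta\cdot z}Y(\theta)$ times a constant of modulus $\sqrt{\pi/2}$. We extend $\Psi$ linearly to finite sums.

For $m\ge1$ and $F\in L^2(B)$, define
$$G^{(m)}F=G_0F-\Psi\,\Pi_{<m}(G_0F)^\infty,\qquad \|F\|_m=\|r^{m+(n-3)/2}F\|_{L^2(B)}.$$
Let $X_m$ be the completion of $L^2(B)$ in this norm. Note that $X_m\subset X_{m+1}$.

**Lemma 3.1.** *Let $m\ge1$ and $F\in L^2(B)$. Then:*

1. $\|G^{(m)}F\|_m\le Cm^{-1}\|F\|_m$;
2. $\|\Pi_j(G_0F)^\infty\|\le C\kappa_j^{-1}\rho^{j-m}\|F\|_m$ *for $j\ge m$;*
3. $\|\Psi Y\|_m\le C\kappa_j\rho^{m-j}\|Y\|$ *for $j<m$ and $Y\in H_j^z$.*

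*Proof.* On functions of angular degree $j$, the operator $G_0$ has the kernel
$$\tfrac{i\pi}2\,\varphi_j(\min(r,s))\,\psi_j(\max(r,s))$$
with respect to $s^{n-1}ds$. This is also the kernel of $G^{(m)}$ if $j\ge m$. If $j<m$, the kernel of $G^{(m)}$ is
$$\tfrac{i\pi}2\,\mathbf 1_{r<s}\big(\varphi_j(r)\psi_j(s)-\psi_j(r)\varphi_j(s)\big).$$

Multiplication by $r^{m+n-3/2}$ turns $\|\cdot\|_m$ into the norm of $L^2((0,\rho),dr/r)$. By (3.2), in both cases the transformed kernel is bounded by
$$\frac{C\rho}{1+j}\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^{|j-m+1/2|}.$$
Since $(1+j)\,|j-m+\frac12|\ge m/2$, Schur's test proves (1).

The far field in degree $j$ is a constant of fixed modulus times $\int\varphi_j(s)F_j(s,\theta)s^{n-1}ds$, up to the factor $e^{-i\theta\cdot z}$. Here $F_j$ is the component of $F$ of degree $j$. By (3.2) and the Cauchy–Schwarz inequality, its norm is at most
$$C\kappa_j^{-1}\Big(\int_0^\rho s^{2(j-m)+2}ds\Big)^{1/2}\|F\|_m.$$
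This proves (2). Finally, (3) follows from
$$\|\Psi Y\|_m^2\le C\kappa_j^2\|Y\|^2\int_0^\rho r^{2(m-j)-2}dr.\qquad∎$$

The lemma holds for every fixed $\rho$, so $G^{(m)}$ extends by continuity to $X_m$. For $F\in X_m$, the function $G^{(m)}F$ is an outgoing solution of $L_0u=F$ on $\mathbb R^n\setminus\{z\}$. Its far field belongs to the range of $\Pi_{\ge m}$ and obeys the bound in (2). Moreover,
$$G^{(m)}F=G^{(m+1)}F+\Psi\,\Pi_m(G^{(m)}F)^\infty. \tag{3.3}$$

Fix $m_0$ so that $u\mapsto G^{(m)}(q_ju)$ has norm at most $1/2$ on $X_m$ for all $m\ge m_0$, for both potentials and both centers.

### 3.2. Multipole sources

We adapt sources at $x$ to $q_1$ and sources at $y$ to $q_2$. To treat both cases together, put
$$(q,q')=(q_1,q_2)\ \text{ if }z=x,\qquad (q,q')=(q_2,q_1)\ \text{ if }z=y.$$
We write $L,G$ and $L',G'$ for the corresponding operators. By Lemma 2.3, $q=q'$ on $B(z,\delta)$.

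For $\ell\ge m_0$ and $Y\in H^z_\ell$, let $v_Y$ be the unique solution in $X_{\ell+1}$ of
$$v_Y=\Psi Y-G^{(\ell+1)}(qv_Y). \tag{3.4}$$
The right-hand side extends $v_Y$ to an outgoing solution of $Lv_Y=0$ on $\mathbb R^n\setminus\{z\}$.

Fix a smooth function $\chi$ with $\chi=0$ for $r\le\delta/2$ and $\chi=1$ for $r\ge\delta$. The source $f_Y=L(\chi v_Y)$ belongs to $L^2$ and is supported in $\overline B(z,\delta)$. It satisfies
$$Gf_Y=\chi v_Y,\qquad G'f_Y=\chi v_Y+w_Y,\qquad w_Y=G'\big((q-q')v_Y\big).$$

Denote its far fields in the two media by
$$A_zY=(Gf_Y)^\infty,\qquad A'_zY=(G'f_Y)^\infty,$$
and extend these maps linearly to finite sums. Let $\alpha^z_\ell$ be the norm of $A_z'$ on the finite-dimensional space $H^z_\ell$. We omit $z$ when the center is fixed.

**Lemma 3.2.** *Let $\ell\ge m_0$ and let $Y\in H_\ell^z$ have norm one.*

1. *The far field $AY$ lies in the range of $\Pi_{\ge\ell}$. Moreover, $\|AZ-Z\|\le C\ell^{-1}\|Z\|$ for every finite sum $Z$ of elements of the spaces $H^z_j$, $j\ge\ell$.*
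2. $\|G'f_Y\|_{\ell+1}\le C\kappa_\ell(1+\alpha_\ell)$.
3. $\|\Pi_{\ge\ell+h}A'Y\|\le C4^{-h}(1+\alpha_\ell)$ *for $h\ge0$.*
4. $\|\Pi_{\ge\ell-d}A'Y\|\le C_d\,\ell^d+C(\ell-d)^{-1}\alpha_\ell$ *for $0\le d\le\ell-m_0$.*

*Proof.* By (3.4) and Lemma 3.1, $\|v_Y\|_{\ell+1}\le C\kappa_\ell$, and $AY-Y$ lies in the range of $\Pi_{\ge\ell+1}$. Using also (3.1), we get
$$\|\Pi_{\ell+h}AY\|\le C\rho^h\frac{\kappa_\ell}{\kappa_{\ell+h}}\le\frac{C\rho^h}{\ell\,h!},\qquad h\ge1. \tag{3.5}$$
By orthogonality, the part of $A$ that raises the degree by exactly $h$ has norm at most $C\rho^h/(\ell\,h!)$ on the degrees $j\ge\ell$. Summing over $h$ proves (1). In particular, $\|AY\|\le C$ and $\|w_Y^\infty\|\le C+\alpha_\ell$.

Let $m_0\le m\le\ell+1$. We have $w_Y=G_0F$ with $F=(q-q')v_Y-q'w_Y\in L^2(B)$, and therefore
$$w_Y=G^{(m)}F+\Psi\,\Pi_{<m}w_Y^\infty.$$
Since $q-q'$ vanishes for $r<\delta$, we have $\|(q-q')v_Y\|_m\le C\delta^{m-\ell}\kappa_\ell$. By Lemma 3.1(3) and (3.1),
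$$\|\Psi\,\Pi_{<m}w_Y^\infty\|_m\le C\sum_{j<m}\kappa_j\rho^{m-j}\|w_Y^\infty\|\le C\kappa_{m-1}(1+\alpha_\ell).$$
The term $G^{(m)}(q'w_Y)$ can be absorbed, by the choice of $m_0$. Hence
$$\|w_Y\|_m+\|F\|_m\le CE_m,\qquad E_m:=\delta^{m-\ell}\kappa_\ell+\kappa_{m-1}(1+\alpha_\ell).$$
Lemma 3.1(2) now gives
$$\|\Pi_{m+h}w_Y^\infty\|\le C\,\frac{\rho^h}{h!}\,\frac{E_m}{\kappa_m},\qquad h\ge0.$$

Taking $m=\ell+1$ and using (3.5) proves (2) and (3). Taking $m=\ell-d$ proves (4), because $\kappa_\ell/\kappa_m\le(2\ell+n)^d$ and $\kappa_{m-1}/\kappa_m\le1/m$. ∎

### 3.3. A polynomial bound for the far fields

Lemma 3.2 says nothing about the low-degree components of $A'Y$, which can be enormous for two unrelated potentials. The flux identity converts low-degree components at one center into high-degree components at the other. This closes the estimates.

**Proposition 3.3.** *There are $C$ and $N$ such that $\alpha_\ell^x+\alpha_\ell^y\le C\ell^N$ for all $\ell\ge m_0$. Consequently, at both centers,*
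$$\|G'f_Y\|_{\ell+1}\le C\ell^N\kappa_\ell\|Y\|,\qquad Y\in H^z_\ell. \tag{3.6}$$

*Proof.* We first compare the two families of projectors. An element of the range of $\Pi^y_{\le j}$ has the form $e^{-i\theta\cdot x}e^{i\theta\cdot(x-y)}P(\theta)$, where $P$ is a polynomial of degree at most $j$. Replacing the middle factor by its Taylor polynomial of degree $h-1$ produces an element of the range of $\Pi^x_{<j+h}$. Therefore
$$\|\Pi^x_{\ge j+h}\Pi^y_{\le j}\|\le\frac{|x-y|^h}{h!}\le C4^{-h},\qquad h\ge0. \tag{3.7}$$
The same holds with $x$ and $y$ interchanged.

By Lemma 3.2(1), we can fix $\ell_1\ge m_0$ so that $\|A_yZ-Z\|\le\|Z\|/16$ on the degrees $j\ge\ell_1$. By Lemma 2.3(3), there is a linear map $Z\mapsto g_Z$ from the finite-dimensional range of $\Pi^y_{<\ell_1}$ to $C_c^\infty(R)$ such that $\|(G_2g_Z)^\infty-Z\|\le\|Z\|/16$.

Let $d\ge1$ be an integer to be chosen, and let $\ell>\ell_1+2d$. Put
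$$M_{\ell-1}=\max\{\alpha_j^x,\alpha_j^y: m_0\le j\le\ell-1\}.$$
Fix a unit vector $Y\in H^x_\ell$, and write
$$a=A_xY=(G_1f_Y)^\infty,\qquad a'=A'_xY=(G_2f_Y)^\infty.$$

Consider first a unit vector $Z\in H_j^y$ with $m_0\le j<\ell$. Split $A'_yZ$ at the degree $j+h$ about $y$, where $h=\lfloor(\ell-j)/2\rfloor$. Lemma 3.2(3) bounds the upper part, and (3.7) bounds the image of the lower part under $\Pi^x_{\ge\ell}$. Thus
$$\|\Pi^x_{\ge\ell}A'_yZ\|\le C4^{-h}(1+\alpha_j^y).$$
Since $a=\Pi^x_{\ge\ell}a$ and $\|a\|\le C$, we obtain
$$|\langle a,A'_yZ\rangle|\le C2^{j-\ell}(1+M_{\ell-1}). \tag{3.8}$$

Now let $Z$ be any unit vector in the range of $\Pi^y_{<\ell-d}$. Put $Z_{\rm low}=\Pi^y_{<\ell_1}Z$ and $Z_j=\Pi^y_jZ$. Using multipoles centered at $y$, define
$$g=g_{Z_{\rm low}}+\sum_{\ell_1\le j<\ell-d}f_{Z_j}.$$
This source is compactly supported in $R$, and $\|(G_2g)^\infty-Z\|\le1/8$. By (2.2),
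$$\langle a',(G_2g)^\infty\rangle=\langle a,(G_1g_{Z_{\rm low}})^\infty\rangle+\sum_{\ell_1\le j<\ell-d}\langle a,A'_yZ_j\rangle.$$
The first term on the right is bounded, and the sum is estimated by (3.8). Taking the supremum over $Z$ gives
$$\|\Pi^y_{<\ell-d}\,a'\|\le\tfrac18\|a'\|+C+C2^{-d}M_{\ell-1}.$$

By (3.7), with the centers interchanged and after taking adjoints,
$$\|\Pi^x_{<\ell-2d}\,a'\|\le\|\Pi^y_{<\ell-d}\,a'\|+C4^{-d}\|a'\|.$$
The remaining part $\Pi^x_{\ge\ell-2d}\,a'$ is bounded by Lemma 3.2(4). Adding the two parts and taking the supremum over $Y$, we find
$$\alpha^x_\ell\le C_d\,\ell^{2d}+\Big(\frac18+C4^{-d}+\frac{C}{\ell-2d}\Big)\alpha_\ell^x+C2^{-d}M_{\ell-1}.$$
Interchanging $(x,S,q_1)$ with $(y,R,q_2)$ gives the same inequality for $\alpha^y_\ell$.

The constant $C$ is independent of $d$. Fix $d$ so that $C2^{-d}\le1/8$. For all sufficiently large $\ell$, the factor in parentheses is at most $1/2$, and hence
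$$\max(\alpha^x_\ell,\alpha^y_\ell)\le2C_d\,\ell^{2d}+\tfrac14M_{\ell-1}.$$
Induction gives $M_\ell\le C\ell^{2d}$. The estimate (3.6) follows from Lemma 3.2(2). ∎

### 3.4. The mixed Green's function

We now expand the field of an arbitrary source into multipoles at $z$ in one medium, and let the same multipoles radiate in the other. By (3.6), the radius beyond which the series converges does not increase.

**Proposition 3.4.** *Let $z\in\{x,y\}$. There is a unique continuous function $K_z(a,b)$ on $\{|a-z|<|b-z|\}$ such that*
$$L_aK_z=0,\qquad L'_bK_z=0,\qquad K_z(a,b)=G'(a,b)\ \text{ when }|a-z|<\delta.$$
*For each $b_0\ne z$, there are $C$ and $N$ such that, for $a$ and $b$ near $b_0$,*
$$|K_z(a,b)|\le C\,(|b-z|-|a-z|)^{-N}. \tag{3.9}$$

*Proof.* For fixed $b$, the variable $a$ ranges over a ball centered at $z$, so uniqueness follows from unique continuation. For the same reason, kernels constructed with different $\rho$ and $\delta$ agree. It is therefore enough to work in $|b-z|<\rho$, and to prove (3.9) when $\delta<|b_0-z|<\rho$.

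Let $\delta/4\le s<\rho$ and $g\in L^2(B(z,s))$. For $m\ge m_0$, let $u_m\in X_m$ be the solution of
$$u_m=G^{(m)}(g-qu_m),$$
and put $Y_m=\Pi_mu_m^\infty$. By Lemma 3.1,
$$\|u_m\|_m+\kappa_m\|Y_m\|\le Cs^m\|g\|_{L^2}. \tag{3.10}$$
By (3.3), the difference $u_m-u_{m+1}$ solves (3.4) with $Y=Y_m$. Hence $u_m-u_{m+1}=v_{Y_m}$.

The function $Gg-u_m$ is annihilated by $L$ away from $z$. Therefore
$$f_m=L\big(\chi(Gg-u_m)\big)$$
is supported in $\overline B(z,\delta)$. We have $f_{m+1}-f_m=f_{Y_m}$, and the interior estimate gives $\|f_{m_0}\|_{L^2}\le C\|g\|_{L^2}$.

By (3.6) and (3.10), the limit $\mathcal Kg=\lim_mG'f_m$ exists in $L^2(\{t<r<\rho\})$ for every $t\in(s,\rho)$, and
$$\|\mathcal Kg\|_{L^2(\{t<r<\rho\})}\le C\Big(1+\sum_mm^N(s/t)^m\Big)\|g\|_{L^2}\le C(t-s)^{-N-1}\|g\|_{L^2}. \tag{3.11}$$
The linear operator $\mathcal K$ has three further properties.

(i) We have $L'\mathcal Kg=0$ for $\max(s,\delta)<r<\rho$, because this holds for each $G'f_m$.

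(ii) If $g=L\phi$ with $\phi\in C_c^\infty(B(z,s))$, then $\mathcal Kg=0$. Indeed, $\phi=G_0(g-q\phi)$ has zero far field. Thus $u_m=\phi=Gg$ and $f_m=0$ for every $m$.

(iii) If $s=\delta/4$, then $\mathcal Kg=G'g$ for $r>\delta$. Indeed, (3.10) and the interior estimate show that $L(\chi u_m)=[L,\chi]u_m\to0$ in $L^2$. Since $q=q'$ on $B(z,\delta)$, it follows that
$$f_m\to L(\chi Gg)=g-L'\big((1-\chi)Gg\big).$$
Hence $\mathcal Kg=G'g-(1-\chi)Gg$.

By (i), (3.11), and the interior estimate, $g\mapsto\mathcal Kg(b)$ is a bounded functional on $L^2(B(z,s))$ when $\max(s,\delta)<|b-z|<\rho$. It depends continuously on $b$. Write it as
$$\mathcal Kg(b)=\int K_z(a,b)\,g(a)\,da.$$
By (ii), $L_aK_z=0$. A second use of the interior estimate, now in $a$, shows that $K_z$ is continuous. Property (i) then gives $L'_bK_z=0$.

To obtain (3.9), let $s$ and $t$ divide the interval from $|a-z|$ to $|b-z|$ into three equal parts. Each of the two interior estimates costs only a further power of $t-s$.

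By (iii) and unique continuation in $a$, we have $K_z=G'$ when $|a-z|<\delta<|b-z|$. We complete the definition by setting $K_z=G'$ when $|b-z|\le\delta$. ∎

The two kernels can be joined. Define
$$\Omega_x=\{(p,p'):|p-x|<|p'-x|\},\qquad \Omega_y=\{(p,p'):|p'-y|<|p-y|\}.$$

**Proposition 3.5.** *There is a continuous function $K$ on $\Omega_x\cup\Omega_y$ with the following properties.*

1. *It is annihilated by $L_1$ in $p$ and by $L_2$ in $p'$.*
2. *It equals $G_1(p,p')$ when $(p,p')\in\Omega_y$ and $|p'-y|<\delta$.*
3. *If $p'=y+t(y-x)$ with $t>0$, then $K(\cdot,p')$ is defined on all of $\mathbb R^n\setminus\{p'\}$. For some $N$, it is $O(|p-p'|^{-N})$ as $p\to p'$.*

*Proof.* Consider $K_x(p,p')$ on $\Omega_x$ and $K_y(p',p)$ on $\Omega_y$. Both satisfy (1). Near $(x,y)$ they equal $G_2(p,p')$ and $G_1(p,p')$, respectively, so they agree there by the equivalence of the data.

The set $\Omega_x\cap\Omega_y$ is connected. To see this, write $p=\zeta-\tau\omega$ and $p'=\zeta+\tau\omega$, where $\tau>0$ and $|\omega|=1$. The two defining inequalities become
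$$\omega\cdot x<\omega\cdot \zeta<\omega\cdot y.$$
Thus $\omega$ ranges over an open hemisphere, and for each $\omega$ the point $\zeta$ ranges over a slab containing $(x+y)/2$.

Unique continuation for $L_{1,p}+L_{2,p'}$ in $\mathbb R^{2n}$ now shows that the two kernels agree throughout $\Omega_x\cap\Omega_y$. Together they define a function $K$ satisfying (1) and (2).

Let $p'$ be as in (3), and put $r_x=|p'-x|$ and $r_y=|p'-y|$. The vectors $p'-x$ and $p'-y$ have the same direction, and $r_x-r_y=|x-y|$. Expanding the squares therefore gives
$$r_x\big(|p-y|^2-r_y^2\big)+r_y\big(r_x^2-|p-x|^2\big)=|x-y|\,|p-p'|^2.$$
If $p\ne p'$, at least one of the two brackets is positive, so $(p,p')\in\Omega_x\cup\Omega_y$. For $p$ near $p'$, at least one of $|p-y|-r_y$ and $r_x-|p-x|$ exceeds a fixed positive multiple of $|p-p'|^2$. The bound follows from (3.9). ∎

### 3.5. The matching map

Consider the part of the shadow of $B(y,\delta)$ that lies outside the inhomogeneity:
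$$\mathcal O=\{y'+t(y'-x):y'\in B(y,\delta),\ t>0\}\setminus\overline B_0.$$
This set is open and nonempty. Elements of $\mathcal E_1$ and $\mathcal E_2$ are smooth on it.

**Proposition 3.6.**

1. *For every $u\in\mathcal E_1$, there is a unique $Tu\in\mathcal E_2$ with $Tu=u$ on $B(y,\delta)$. The map $T\colon\mathcal E_1\to\mathcal E_2$ is a linear bijection and commutes with complex conjugation.*
2. *For each $p'\in\mathcal O$, the functional $u\mapsto Tu(p')$ depends only on finitely many derivatives of $u$ at $p'$. The same is true for $T^{-1}$.*

*Proof.* (1) Let $s\ge\delta$, and let $\eta\in C_c^\infty(\mathbb R^n)$ equal $1$ near $\overline B(y,s)$. Define
$$Tu(p')=\int K(p,p')\,L_1(\eta u)(p)\,dp,\qquad p'\in B(y,s). \tag{3.12}$$
The function $L_1(\eta u)$ is supported in $|p-y|>s$. The integral therefore involves only points of $\Omega_y$, and $L_2Tu=0$.

On $B(y,\delta)$, the integral equals $G_1L_1(\eta u)=u$. By unique continuation, it is independent of $\eta$ and $s$, and it defines the only element of $\mathcal E_2$ that agrees with $u$ on that ball. Uniqueness implies linearity and compatibility with conjugation. Repeating the construction with $q_1$ and $q_2$ interchanged gives the inverse.

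(2) For $y'\in B(y,\delta)$, we may carry out the whole construction with the pair $(x,y')$ and a smaller $\delta$. The resulting map matches solutions near $y'$, as $T$ does, so it equals $T$. We may therefore assume that $p'=y+t(y-x)$.

Then $L_1K(\cdot,p')=0$ on $\mathbb R^n\setminus\{p'\}$. Hence (3.12) is unchanged if $\eta$ is replaced by any test function equal to $1$ near $p'$. Take
$$\eta_\varepsilon(p)=\eta_0((p-p')/\varepsilon),$$
where $\eta_0$ is a test function equal to $1$ near the origin.

Let $N$ be an integer as in Proposition 3.5(3), and suppose that the derivatives of $u$ of order at most $N+1$ vanish at $p'$. Then $L_1(\eta_\varepsilon u)=O(\varepsilon^N)$, and this function is supported where $|p-p'|$ is comparable to $\varepsilon$. Thus $Tu(p')=O(\varepsilon^n)$, so $Tu(p')=0$. The assertion for $T^{-1}$ follows by interchanging the potentials. ∎

**Lemma 3.7.** *There is a constant $\mu\ne0$ such that $Tu=\mu u$ on $\mathbb R^n\setminus\overline B_0$ for all $u\in\mathcal E_1$.*

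*Proof.* We work with real solutions, which span $\mathcal E_j$ and are preserved by $T$, and with real polynomials.

Every polynomial $Q(\xi)$ of degree at most $N$ is congruent modulo $|\xi|^2+1$ to a harmonic polynomial $Q^\flat$ of degree at most $N$. This follows from the decomposition of polynomials into harmonic polynomials multiplied by powers of $|\xi|^2$. The degree $N$ part of $Q^\flat$ vanishes exactly when $|\xi|^2$ divides the degree $N$ part of $Q$. The operators $Q(\partial)$ and $Q^\flat(\partial)$ agree on solutions of $(\Delta+1)u=0$.

We claim the following.

$(*)$ *If $Q$ is harmonic, $p\notin\overline B_0$, and $Q(\partial)u(p)=0$ for all $u\in\mathcal E_j$, then $Q=0$.*

Indeed, $Q(\partial_p)G_j(\cdot,p)$ has zero far field by (2.1). It therefore vanishes on a punctured neighborhood of $p$. Since $G_j-G_0$ is smooth near $(p,p)$, the function $Q(\partial_p)G_0(\cdot,p)$ is bounded there. In polar coordinates about $p$, this function is $\sum_\ell b_\ell\psi_\ell(r)Q_\ell(\theta)$, where $b_\ell\ne0$ and the $Q_\ell$ are the homogeneous parts of $Q$. Each $\psi_\ell$ is unbounded at $0$, so each $Q_\ell$ vanishes. This proves $(*)$.

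By Proposition 3.6, $\mathcal O$ is the union of the relatively closed sets
$$\Big\{p\in\mathcal O: |Tu(p)|\le N\sum_{|\beta|\le N}|\partial^\beta u(p)|\ \text{ for all }u\in\mathcal E_1\Big\},\qquad N=1,2,\dots$$
By Baire's theorem, one of them contains a ball. On this ball,
$$Tu(p)=P_p(\partial)u(p),$$
where $P_p$ is a harmonic polynomial of bounded degree. It is unique by $(*)$.

The coefficients of $P_p$ are smooth in $p$. Indeed, by $(*)$, near any point they solve a nonsingular linear system obtained by inserting finitely many solutions $u$. The polynomials $P_p$ do not all vanish, since otherwise $T=0$ by unique continuation. Passing to a smaller ball, we may assume that $P_p$ has a constant degree $N$. After shrinking the ball again, $T^{-1}$ is represented in the same way by harmonic polynomials $P'_p$ of constant degree $N'$.

The differential operator $P'P-1$ annihilates $\mathcal E_1$ on the ball. Suppose that $N+N'>0$, and freeze its coefficients at a point $p$. The top-degree part of the resulting polynomial $Q$ is a product of two nonzero homogeneous harmonic polynomials. The polynomial $|\xi|^2$ divides neither factor, and it is prime in $\mathbb R[\xi]$ because $n\ge2$. Hence $Q^\flat\ne0$, which contradicts $(*)$.

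Thus $Tu=\mu u$ on the ball, with a smooth nonvanishing function $\mu$. Applying $\Delta+1$ gives
$$2\nabla\mu\cdot\nabla u+(\Delta\mu)u=0\qquad\text{for all }u\in\mathcal E_1.$$
By $(*)$, $\mu$ is constant. Finally, $Tu-\mu u$ is annihilated by $L_0$ on the connected set $\mathbb R^n\setminus\overline B_0$, so it vanishes throughout that set. ∎

### 3.6. Uniqueness results

**Theorem 3.8.** *Let $n\ge2$ and $k>0$, and let $q_1,q_2\in L^\infty(\mathbb R^n)$ be real valued and compactly supported. Let $S,R\subset\mathbb R^n$ be any nonempty open sets. If*
$$(G_1f)|_R=(G_2f)|_R\qquad\text{for all }f\in C_c^\infty(S),$$
*then $q_1=q_2$.*

*Proof.* By Proposition 3.6 and Lemma 3.7, $\mu^{-1}T$ is a bijection from $\mathcal E_1$ to $\mathcal E_2$ that does not change solutions outside $\overline B_0$. Lemma 2.4 applies. ∎

For the wave equation, let $c$ be measurable and bounded above and below by positive constants. The operator $\mathcal A=c^2(-\Delta+q)$, with domain $H^2(\mathbb R^n)$, is self-adjoint and bounded below in $L^2(c^{-2}dp)$. Its functional calculus defines the solution of (1.2).

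**Corollary 3.9.** *Let $n\ge2$ and let $S,R\subset\mathbb R^n$ be nonempty open sets. For $j=1,2$, let $c_j$ be as above, with $c_j=1$ outside a compact set, and let $q_j$ be real, bounded, and compactly supported. If the wave data of $(c_1,q_1)$ and $(c_2,q_2)$ coincide, then $c_1=c_2$ and $q_1=q_2$.*

*Proof.* Use sources $s=\beta(t)f$ with $f\in C_c^\infty(S)$, and take Laplace transforms. The functions
$$u_{j,\lambda}=(\mathcal A_j-\lambda)^{-1}(c_j^2f)$$
then agree on $R$ for large negative $\lambda$. By analyticity, they agree there for $\operatorname{Im}\lambda>0$. They satisfy
$$u_{j,\lambda}=(-\Delta-\lambda)^{-1}(f-W_{j,\lambda}u_{j,\lambda}),\qquad W_{j,\lambda}=q_j+\lambda(1-c_j^{-2}).$$

On a large ball, this is a Fredholm equation that depends continuously on $\lambda$ up to $\lambda=k^2+i0$, $k>0$. At that value it is uniquely solvable, because $W_{j,k^2}$ is real. Hence $u_{j,\lambda}$ converges locally to the outgoing solution for the potential $W_{j,k^2}$.

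Theorem 3.8 gives $W_{1,k^2}=W_{2,k^2}$ for every $k>0$. Two values of $k$ give the claim. ∎

**Remark 3.10.** Let $\gamma$ be smooth and positive, with $\gamma=1$ outside a compact set. The substitution $w=\gamma^{1/2}v$ reduces the equation
$$c^{-2}\partial_t^2v-\gamma^{-1}\nabla\cdot(\gamma\nabla v)=s$$
to (1.2), with $q=\gamma^{-1/2}\Delta\gamma^{1/2}$ and source $\gamma^{1/2}s$.

If $\gamma_1=\gamma_2$ on $S\cup R$, equality of the wave data therefore gives $c_1=c_2$ and $q_1=q_2$. Then $\gamma_1^{1/2}-\gamma_2^{1/2}$ is a compactly supported solution of $(-\Delta+q_1)u=0$, so $\gamma_1=\gamma_2$. The choice $\gamma=c^{2-n}$ covers the Laplace–Beltrami operators of smooth metrics $c^{-2}dp^2$ that agree on $S\cup R$.

## 4. Nonuniqueness

We show that neither the positivity of the frequency nor the hypothesis at infinity can be omitted. Throughout this section, $n\ge3$.

### 4.1. A one-dimensional reflection identity

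**Lemma 4.1.** *Let $0<t_0<t_1\le\infty$. Let $a,b>0$ and $W$ be smooth, real, even functions on $I=(-t_1,t_1)$, and let $U\in C_c^\infty((-t_0,t_0))$ be real. Assume that the operators*
$$w\mapsto-a^{-1}(bw')'+(W+U(\pm t))w$$
*on $C_c^\infty(I)\subset L^2(I,a\,dt)$ have a positive lower bound, and let $\mathcal B_\pm$ be their Friedrichs extensions. If $f\in L^2(I,a\,dt)$ vanishes for $t>-t_0$, then $\mathcal B_+^{-1}f=\mathcal B_-^{-1}f$ on $(t_0,t_1)$.*

*Proof.* The Friedrichs boundary conditions are separated, do not depend on $U$, and are interchanged by $t\mapsto-t$.

Let $w_1$ and $w_2$ be nonzero solutions of the homogeneous equation for $\mathcal B_+$ that satisfy the left and the right boundary condition, respectively. Normalize them so that $w_2(t)=w_1(-t)$ for $t>t_0$. For $t<-t_0$ and $t'>t_0$, the Green's function of $\mathcal B_+$ is
$$\frac{w_1(t)\,w_1(-t')}{b\,(w_1'w_2-w_1w_2')},$$
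where the denominator is constant.

The corresponding solutions for $\mathcal B_-$ are $w_2(-t)$ and $w_1(-t)$. They give the same numerator and the same denominator. ∎

### 4.2. Zero frequency

For $q\ge0$, we define the data at $k=0$ using the solution of $(-\Delta+q)u=f$ that tends to zero at infinity.

**Proposition 4.2.** *There are distinct nonnegative potentials $q_\pm\in C_c^\infty(\mathbb R^n)$ with the same data at $k=0$ for $S=\{|p|<e^{-1}\}$ and $R=\{|p|>e\}$.*

*Proof.* Choose a nonnegative function $U\in C_c^\infty((-1,1))$ that is not even, and put
$$q_\pm(p)=|p|^{-2}U(\pm\log|p|).$$
In angular degree $j$, the substitution $u=r^{1-n/2}w(\log r)Y(\theta)$ turns $r^2(-\Delta+q_\pm)$ into
$$-\frac{d^2}{dt^2}+\nu_j^2+U(\pm t)\qquad\text{on }\mathbb R.$$
Since $\nu_j\ge1/2$, Lemma 4.1 applies in every degree. ∎

### 4.3. Wave speeds with inverse-square decay

Let $e_n$ be the last coordinate vector. We use the prolate spheroidal coordinates
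$$\xi=\tfrac12\big(|p+e_n|+|p-e_n|\big),\qquad \eta=\tfrac12\big(|p+e_n|-|p-e_n|\big),$$
together with the angle $\omega\in\mathbb S^{n-2}$ about the axis $\mathbb Re_n$.

Choose a nonnegative function $U\in C_c^\infty((-\frac12,\frac12))$ that is not even, and define
$$c_\pm^{-2}=1+\frac{U(\pm\eta)}{\xi^2-\eta^2},\qquad S=\{\eta<-\tfrac12\},\qquad R=\{\eta>\tfrac12\}. \tag{4.1}$$
Here $\xi^2-\eta^2=|p+e_n|\,|p-e_n|$, and $U(\pm\eta)$ vanishes near the two foci. Thus $c_\pm$ are smooth and distinct, equal $1$ on $S\cup R$, and satisfy $c_\pm-1=O(|p|^{-2})$. They are mirror images of each other, under a reflection that interchanges $S$ and $R$.

**Theorem 4.3.** *The speeds $c_+$ and $c_-$ in (4.1), with $q=0$, have the same wave data.*

*Proof.* By the injectivity of the Laplace transform, it suffices to compare the $H^1$ solutions of
$$(-\Delta+\tau^2c_\pm^{-2})u=f,\qquad \tau>0,\quad f\in C_c^\infty(S).$$

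The Euclidean volume element is $(\xi^2-\eta^2)\,d\sigma\,d\omega$, where
$$d\sigma=\big((\xi^2-1)(1-\eta^2)\big)^{(n-3)/2}d\xi\,d\eta.$$
Let $Y(\omega)$ be a normalized spherical harmonic with eigenvalue $\Lambda\ge0$. On functions $w(\xi,\eta)Y(\omega)$, the quadratic form of the equation is
$$\begin{aligned}
&\int\Big[(\xi^2-1)|w_\xi|^2+\Big(\frac{\Lambda}{\xi^2-1}+\tau^2(\xi^2-1)\Big)|w|^2\Big]d\sigma\\
+&\int\Big[(1-\eta^2)|w_\eta|^2+\Big(\frac{\Lambda}{1-\eta^2}+\tau^2\big(1-\eta^2+U(\pm\eta)\big)\Big)|w|^2\Big]d\sigma.
\end{aligned}$$
Let $\mathcal D$ and $\mathcal B_\pm$ be the Friedrichs operators in $\xi$ and in $\eta$ associated with the two lines.

The axis has codimension at least two, so test functions supported away from it are dense in $H^1(\mathbb R^n)$. Hardy's inequality gives $\|w\|_{L^2(d\sigma)}\le C\|wY\|_{H^1}$. The closed form is therefore that of $\mathcal D\otimes1+1\otimes\mathcal B_\pm$ in $L^2(d\sigma)$, and this operator has a positive lower bound.

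If $F(\xi,\eta)$ is the coefficient of $Y$ in $f$, then the coefficient of $Y$ in the solution is
$$w_\pm=(\mathcal D\otimes1+1\otimes\mathcal B_\pm)^{-1}\big((\xi^2-\eta^2)F\big).$$
In a spectral representation of $\mathcal D$, this inverse acts as $(\mathcal B_\pm+\lambda)^{-1}$, $\lambda\in\operatorname{spec}\mathcal D$. Passing to this representation does not enlarge supports in $\eta$. Lemma 4.1, with $t_0=1/2$ and $t_1=1$, now gives $w_+=w_-$ for $\eta>1/2$. Summing over the spherical harmonics completes the proof. ∎

## References

[BIY15] E. Blåsten, O. Yu. Imanuvilov, and M. Yamamoto, *Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials*, Inverse Probl. Imaging 9 (2015), 709–723.

[Buk08] A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008), 19–33.

[CFKU26] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk, and G. Uhlmann, *The anisotropic Calderón problem and its linearizations from local boundary measurements*, arXiv:2612.32591.

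[CJLT26] L. Chen, Y. Jiang, H. Liu, and L. Tao, *Determining Schrödinger potentials on Riemannian manifolds*, arXiv:2609.18711.

[CK19] D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory*, 4th ed., Springer, 2019.

[DKN19] T. Daudé, N. Kamran, and F. Nicoleau, *Non-uniqueness results for the anisotropic Calderón problem with data measured on disjoint sets*, Ann. Inst. Fourier 69 (2019), 119–170.

[Hör] L. Hörmander, *The Analysis of Linear Partial Differential Operators II, III*, Springer, 1983, 1985.

[IUY11] O. Yu. Imanuvilov, G. Uhlmann, and M. Yamamoto, *Inverse boundary value problem by measuring Dirichlet data and Neumann data on disjoint sets*, Inverse Problems 27 (2011), 085007.

[JK85] D. Jerison and C. E. Kenig, *Unique continuation and absence of positive eigenvalues for Schrödinger operators*, Ann. of Math. 121 (1985), 463–494.

[KKLO19] Y. Kian, Y. Kurylev, M. Lassas, and L. Oksanen, *Unique recovery of lower order coefficients for hyperbolic equations from data on disjoint sets*, J. Differential Equations 267 (2019), 2210–2238.

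[KSU07] C. E. Kenig, J. Sjöstrand, and G. Uhlmann, *The Calderón problem with partial data*, Ann. of Math. 165 (2007), 567–591.

[LNOY24] M. Lassas, M. Nursultanov, L. Oksanen, and L. Ylinen, *Disjoint data inverse problem on manifolds with quantum chaos bounds*, SIAM J. Math. Anal. 56 (2024).

[LO10] M. Lassas and L. Oksanen, *An inverse problem for a wave equation with sources and observations on disjoint sets*, Inverse Problems 26 (2010), 085012.

[LO14] M. Lassas and L. Oksanen, *Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets*, Duke Math. J. 163 (2014), 1071–1103.

[Nov88] R. G. Novikov, *Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$*, Funct. Anal. Appl. 22 (1988), 263–272.

[NSU88] A. Nachman, J. Sylvester, and G. Uhlmann, *An $n$-dimensional Borg–Levinson theorem*, Comm. Math. Phys. 115 (1988), 595–605.

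[OAI26] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026, github.com/openai/math.

[Pee59] J. Peetre, *Une caractérisation abstraite des opérateurs différentiels*, Math. Scand. 7 (1959), 211–218; correction, 8 (1960), 116–120.

[RS11] Rakesh and P. Sacks, *Uniqueness for a hyperbolic inverse problem with angular control on the coefficients*, J. Inverse Ill-Posed Probl. 19 (2011), 107–126.

[Saw84] E. T. Sawyer, *Unique continuation for Schrödinger operators in dimension three or less*, Ann. Inst. Fourier 34 (1984), no. 3, 189–200.

[SU87] J. Sylvester and G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987), 153–169.

[Wat44] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

[Yli26] L. Ylinen, *Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold*, arXiv:2610.00871.
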